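\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{problem}[lemma]{Problem}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{problem*}{Problem}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fb}{\mathfrak{b}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\title[Prescribed ranks of indecomposable summands]{Torsion-free abelian groups with prescribed ranks of indecomposable summands}
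\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\textit{Mathematics subject classification.} primary 20K15, 20K25; secondary 05A17, 05C70, 16G30}
\thanks{\textit{Key words.} torsion-free abelian groups, direct decompositions, partitions, near isomorphism}

\begin{document}

\begin{abstract}
Let $G$ be a torsion-free abelian group of finite rank $n$. Every decomposition of $G$ into indecomposable summands determines a partition of $n$. We characterize, by a finite combinatorial condition, the sets of partitions that arise from a single group. This answers a problem of Mader and Schultz. If no part equals $2$, $3$ or $4$, the condition has a closed form, and a set of partitions is realizable as soon as any two of its members are. We also construct one group realizing all partitions of $n$ into two or more parts of size at least $3$, and we show that summands of rank $2$ cause a parity obstruction which no pair of partitions detects.
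\end{abstract}

\maketitle

\section{Introduction}

Torsion-free abelian groups of finite rank, from now on simply called \textit{groups}, are a classical source of non-unique decompositions. Every group $G$ is a direct sum of indecomposable groups, but the summands are not determined by $G$, as J\'onsson~\cite{Jonsson} showed. Their ranks form a partition of the rank $n$ of $G$, and we write $\cP(G)$ for the set of all partitions obtained in this way. A set $\cF$ of partitions of $n$ is \textit{realizable} if $\cF\subseteq\cP(G)$ for some $G$.

Corner~\cite{Corner} proved that the set of all partitions of $n$ into a given number of parts is realizable, and Fuchs~\cite[Problems 67 and 68]{Fuchs} asked which ranks and which numbers of summands can occur together. Let $r(\cF)$ be the largest part occurring in $\cF$ and $u(\cF)$ the largest number of ones in a member of $\cF$. By a theorem of Yakovlev~\cite{Yak87}, a realizable set with $r=r(\cF)\geq2$ and $u=u(\cF)$ satisfies
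\begin{equation}\tag{Y}\label{Y}
\begin{gathered}
r+u<n,\quad\text{or}\\
r+u=n\text{ and }(r,1^u)\text{ is the only member of $\cF$ with $u$ ones.}
\end{gathered}
\end{equation}
Blagoveshchenskaya and Yakovlev~\cite{BY} showed that this is sufficient for sets of two partitions. The question for arbitrary sets was posed by Mader and Schultz.

\begin{problem*}\cite[Section 1, Problem (1)]{MS}
Characterize the realizable sets of partitions.
\end{problem*}

Mader and Schultz treat block-rigid groups with cyclic regulator quotient, building on work of Blagoveshchenskaya and Mader~\cite{BM}. In this class the \textit{hook condition} holds: the largest part and the largest number of parts add up to at most $n+1$. They determine which maximal sets with this property are realized within the class. Their conjecture that the hook condition holds for all groups \cite[Question 3.2]{MS} already fails for certain pairs, by~\cite{BY}. Indeed, the class is quite special, because each critical type occurs only once in any of its indecomposable members.

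Our answer is in terms of colourings. Let $T$ be a finite set of \textit{colours} $t$ with positive integer \textit{weights} $w(t)$. Colours of weight $1$ are \textit{light}, the others \textit{heavy}. A multiset $v\in\N_0^T$ of colours is written additively and has weight $|v|=\sum_t w(t)v_t$. A non-zero $v$ is a \textit{piece} if $|v|=1$ or if both of the following hold:
\begin{itemize}
\item[(P1)] $2v_t\leq|v|$ for every light colour $t$;
\item[(P2)] $v$ is not of the form $k(s+t)$ with $s,t$ light and $k\geq2$.
\end{itemize}
A multiset $Q$ of pieces \textit{fits into} $(v_1,\ldots,v_l)$ if it can be divided into $l$ possibly empty multisets, the $i$-th of which has sum $\leq v_i$.

A \textit{colouring} of $\cF$ assigns to each part $\lambda_i$ of each $\lambda\in\cF$ a multiset of colours of weight $\lambda_i$, called a \textit{row}, such that the sum of the rows of $\lambda$ does not depend on $\lambda$. It is \textit{tight} if, whenever a row $v$ is written as $v'+v''$ with $v',v''\neq0$, some multiset of pieces fits into $v$ and into the tuple of rows of every $\lambda\in\cF$, but not into $(v',v'')$.

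\begin{theorem*}
A set of partitions of $n$ is realizable if and only if it has a tight colouring.
\end{theorem*}

We also characterize the sets that are equal to some $\cP(G)$, see Theorem~\ref{theorem:main}. Both criteria can be checked by a finite search. The reduction of direct decompositions to local Krull--Schmidt data goes back to Lady~\cite{Lady}, Arnold~\cite{Arnold} and Yakovlev~\cite{Yak89}. What we add is an exact list of the local data that occur in a given rank. The criterion has a closed form when small parts other than $1$ are absent.

\begin{theorem*}
Let $\cF$ be a set of partitions of $n$ with $r(\cF)\geq2$ in which no part equals $2$, $3$ or $4$. Then $\cF$ is realizable if and only if it satisfies \eqref{Y}.
\end{theorem*}

We do not obtain a closed form for arbitrary parts, but we show that new obstructions appear. The set of all partitions of $n$ into two or more parts of size at least $3$ is realizable. For even $n\geq84$ this becomes false if $3$ is replaced by $2$. In fact, there is no constant $C$ such that $r(\cF)+u(\cF)\leq n-C$ implies realizability (Corollary~\ref{corollary:final}).

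\section{Preliminaries}

\textbf{Groups.} We refer to \cite{Arnold} for background. Let $G$ be a group and $V=G\otimes\Q$. The \textit{quasi-endomorphism algebra} of $G$ is $A=\Q\End(G)\subseteq\End_\Q(V)$. For a prime $p$ let $\Z_p$ denote the $p$-adic integers, and put $G_p=G\otimes\Z_p\subseteq V\otimes\Q_p$. An element of $V$ lies in $G$ if and only if it lies in every $G_p$. Suppose that for finitely many $p$ we are given $\Z_p$-modules $L_p$ with $p^cG_p\subseteq L_p\subseteq p^{-c}G_p$ for some $c$. Then there is a group $G'\subseteq V$ with $G'_p=L_p$ for these primes and $G'_p=G_p$ for all others. It has the same algebra $A$.

Groups $G$ and $G'$ are \textit{nearly isomorphic} if for every $N\geq1$ there is an embedding $G\to G'$ whose image has finite index prime to $N$.

\begin{fact}\label{fact:arnold}\cite[Corollary 12.9]{Arnold}
If $G$ is nearly isomorphic to $H_1\oplus\cdots\oplus H_l$, then $G=G_1\oplus\cdots\oplus G_l$ with $G_i$ nearly isomorphic to $H_i$. In particular, near isomorphism preserves indecomposability and the set $\cP(G)$.
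\end{fact}

\textbf{Schemes.} A \textit{splitting} of $v\in\N_0^T$ is an equation $v=v'+v''$ with $v',v''\neq0$. A multiset of pieces \textit{blocks} this splitting if it fits into $v$ but not into $(v',v'')$. A \textit{pattern} of $v$ is a multiset of pieces with sum $v$. Every single colour is a piece, and the pattern consisting of single colours is called \textit{trivial}.

A \textit{scheme} $\Sigma=(m,(D_j)_{j\in J})$ of weight $n$ consists of $m\in\N_0^T$ with $|m|=n$ and a family of patterns of $m$. A \textit{decomposition} of $\Sigma$ consists of an equation $m=v_1+\cdots+v_l$ with $v_i\neq0$ and, for each $j$, a division of $D_j$ into patterns $D_{j,i}$ of the $v_i$. It is \textit{complete} if every splitting of every $v_i$ is blocked by $D_{j,i}$ for some $j$. Let $\cP(\Sigma)$ be the set of partitions $(|v_1|,\ldots,|v_l|)$ coming from complete decompositions.

\begin{remark}\label{remark:finite}
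The set $\cP(\Sigma)$ does not change if trivial patterns are added, since these block nothing. Nor does it change if we keep only $2^n$ copies of each pattern that occurs more often. Indeed, the $v_i$ have at most $2^n$ splittings altogether, so completeness is witnessed by at most $2^n$ indices, and further copies of a pattern can be divided like the first one. Hence only finitely many schemes of weight $n$ need to be considered.
\end{remark}

\textbf{Graphs.} Graphs may have multiple edges but no loops. We regard a graph on the light colours as a multiset of pieces, the edge $st$ being the piece $s+t$. It fits into $v$ if and only if its degrees are bounded by $v$. For a function $f$ on the vertices we write $f(X)=\sum_{t\in X}f(t)$. We need K\H{o}nig's edge colouring theorem and the criterion for degree-constrained subgraphs, see \cite[Sections 1.4 and 2.4]{LP}.

\begin{fact}\label{fact:graphs}
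Let $Q$ be a bipartite graph.
\begin{itemize}
\item[(1)] If all degrees are at most $k$, the edges can be labelled with $1,\ldots,k$ so that edges with a common vertex have different labels.
\item[(2)] Let $g\leq f$ be integer functions on the vertices with $f\geq0$. There is $J\subseteq Q$ with $g\leq\deg_J\leq f$ if and only if, for all subsets $X$ and $Y$ of opposite sides, $g(X)-f(Y)$ is at most the number of edges from $X$ to vertices outside $Y$.
\end{itemize}
\end{fact}

\section{Local summands}

In this section we attach a scheme to every group, and we show that the pieces are exactly the multisets that belong to locally indecomposable summands.

\begin{notation}\label{notation:content}
Let $G$, $V$ and $A$ be as above. Put $\Q_0=\Q$, $E_0=A$ and, for every prime $p$,
\[E_p=\{x\in A\otimes\Q_p\mid xG_p\subseteq G_p\}.\]
This ring contains $\End(G)\otimes\Z_p$, so it spans $A\otimes\Q_p$ and is open in it.

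Write the quotient of $A\otimes\overline\Q$ by its radical as $\prod_{t\in T}M_{m_t}(\overline\Q)$. The primitive idempotents of $A\otimes\overline\Q$ belonging to $t$ are conjugate. Let $w(t)$ be their rank on $V\otimes\overline\Q$. Fix embeddings $\overline\Q\to\overline\Q_p$. The \textit{content} of an idempotent $e\in A\otimes\Q_p$ is the element of $\N_0^T$ formed by the ranks of its images in the matrix factors. Its weight is the rank of $e$ on $V\otimes\Q_p$.
\end{notation}

By the Noether--Deuring theorem, the content of $e$ determines the module $e(A\otimes\Q_p)$ up to isomorphism. Hence two decompositions of $1$ into orthogonal idempotents with the same contents are conjugate in $A\otimes\Q_p$.

\begin{lemma}\label{lemma:pieces}
Let $p$ be a prime or $0$, and let $e$ be a primitive idempotent of $E_p$. Then $eE_pe$ is local and the content $v$ of $e$ is a piece.
\end{lemma}

\begin{proof}
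Locality is well known, and we recall the argument for a prime $p$. Let $x\in eE_pe$. Then $\Z_p[x]\cong\Z_p[X]/(f)$ with $f$ primitive. By Hensel's lemma, $f=f_1f_2$, where $f_1$ is monic and congruent to a power of $X$ modulo $p$, and $f_2(0)$ is a unit. These factors are comaximal, so one of them is a unit. Thus $f(0)$ or $f(1)$ is a unit, and $x$ or $e-x$ is invertible in $eE_pe$.

Let $S$ be a Wedderburn complement of the radical in $e(A\otimes\Q_p)e$. It acts faithfully on $W=e(V\otimes\Q_p)$. Over the algebraic closure, $S$ becomes $\prod_tM_{v_t}$ and $W$ contains $w(t)$ copies of the simple module belonging to $t$.

If $p=0$, then $S$ is a division algebra, say of index $k$ with centre of degree $d$. So $v=k(t_1+\cdots+t_d)$ with distinct colours of a common weight $w$. As $W$ is a vector space over $S$, we have $k^2d\mid kdw$. Therefore $w>1$ or $k=1$, and $v$ is a piece.

Now let $p$ be a prime and $M=eG_p$. No non-trivial idempotent of $S$ maps $M$ into itself. Let $M_\infty$ be the largest $\Q_p$-subspace of $M$. It is stable under $eE_pe$, hence under $S$, and $M/M_\infty$ is finitely generated. Suppose that $v$ is not a piece.

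\textbf{Case 1.} $2v_t>|v|>1$ for a light $t$. The isotypic component of $t$ has more than half the dimension of $W$, so it is defined over $\Q_p$. Hence $W=W_1\oplus W_2$ with $\dim W_1=v_t>\dim W_2$, and $\End(W_1)$ is a direct factor of $S$. If $W_1\subseteq M$, every idempotent of rank one in this factor preserves $M$. Otherwise $M_\infty\subseteq W_2$. The pure submodule $M\cap W_1$ then has an image of dimension $v_t$ in $M/pM$, so it contains an element $b\notin pM+(M\cap W_2)$. Since $M/(M\cap W_2)$ is free, there is a linear form $\varphi\colon M\to\Z_p$ vanishing on $M\cap W_2$ with $\varphi(b)=1$. The idempotent $x\mapsto\varphi(x)b$ lies in $S$ and preserves $M$. In both situations we have a contradiction.

\textbf{Case 2.} $v=k(s+t)$ with $s\neq t$ light and $k\geq2$. The centre $C$ of $S$ has dimension $2$ and $S=\End_C(W)$. If $M_\infty\neq0$, a primitive idempotent of $S$ with image in $M_\infty$ gives a contradiction. Otherwise $M$ is a lattice over the quadratic order $\{c\in C\mid cM\subseteq M\}=\Z_p[\theta]$, and we use the classical fact that such lattices split \cite{Bass}. Explicitly, $\theta$ is not scalar on $M/pM$, for otherwise $(\theta-c)/p$ would lie in the order for some $c\in\Z_p$. So there are $b\in M$ and $\varphi\colon M\to\Z_p$ with $\varphi(b)=0$ and $\varphi(\theta b)=1$. Then
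\[M=\Z_p[\theta]b\oplus\{x\in M\mid\varphi(x)=\varphi(\theta x)=0\},\]
and the projections are non-trivial idempotents of $S$, a contradiction.
\end{proof}

\begin{notation}
For an idempotent $e\in E_p$, write $e$ as a sum of primitive orthogonal idempotents of $E_p$ and let $D_p(e)$ be the multiset of their contents. By Lemma~\ref{lemma:pieces} and the Krull--Schmidt theorem, this is a well-defined pattern, and $D_p(e+e')$ is the union of $D_p(e)$ and $D_p(e')$ for orthogonal $e,e'$. We put $\Sigma(G)=(m,(D_p(1))_p)$, where $p$ runs through $0$ and the primes.
\end{notation}

Next we show that every piece occurs.

\begin{lemma}\label{lemma:lattice}
Let $v$ be a piece, $p$ a prime and $F=\Q_p$. Let $S=\prod_tM_{v_t}(F)$ act on $W=\bigoplus_tF^{v_t}\otimes F^{w(t)}$. Then there is a full $\Z_p$-lattice in $W$ which is preserved by no non-trivial idempotent of $S$.
\end{lemma}

\begin{proof}
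It suffices to find a basis $c_1,\ldots,c_N$ of $W$ whose algebra $\fb$ of upper triangular maps satisfies $S\cap\fb=F$. Indeed, if $x\in S$ preserves $\bigoplus_i\Z_pp^{\nu i}c_i$, its entries below the diagonal lie in $p^\nu\Z_p$. As $S/F\to\End(W)/\fb$ is injective, $x$ differs from a scalar by a matrix of norm $O(p^{-\nu})$, uniformly in $x$. For large $\nu$ it cannot have both $0$ and $1$ as eigenvalues.

The case $N=1$ is trivial. If $v=kt$ with $w(t)=2$, then $S=M_k(F)$ acts diagonally on $F^k\oplus F^k$. Take a matrix $y$ with a cyclic vector $b$, and a full flag containing the line through $(b,yb)$ and the graph of $y$. An element of $S$ preserving this flag commutes with $y$ and has $b$ as an eigenvector, so it is scalar.

In all other cases we replace each heavy colour $t$ by $w(t)$ light colours of multiplicity $v_t$. This enlarges $S$ and again gives a piece. So we may assume that $W$ has a coloured basis $b_1,\ldots,b_N$, sorted by colour, and that $S$ consists of the maps preserving the span of each colour. Each colour occurs at most $k=\lfloor N/2\rfloor$ times, and there are at least three colours unless $N=2$.

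For $i\leq k$ the vectors $b_i$ and $b_{i+N-k}$ have different colours. Let $P_i$ be their span and $a_i$ their sum. If $N$ is odd, put $P_{k+1}=Fb_{k+1}$. Let $\fb$ be the upper triangular algebra of the basis
\[a_1,\ldots,a_k,\ b_{N-k},\ldots,b_1.\]
Both $S$ and $\fb$ contain the projections $\pi_i$ onto the $P_i$, so both are sums of their intersections with the spaces $\Hom(P_j,P_i)$. For $i<j$, the maps $P_j\to P_i$ in $\fb$ are those with image in $Fa_i$, and the maps $P_i\to P_j$ in $\fb$ are those killing $a_i$. None of these is a non-zero element of $S$. An element of $S\cap\End(P_i)$ preserving $Fa_i$ is scalar on $P_i$. Hence $S\cap\fb=\bigoplus_iF\pi_i$.

Call $i<j$ \textit{linked} if $P_j$ has a colour that $P_i$ lacks. Then $S$ and $\fb$ meet $\Hom(P_j,P_i)$ in subspaces of dimension $<\dim P_j$ and $\dim P_j$, respectively. So we can choose $\xi_{ij}\in\Hom(P_j,P_i)$ outside $S+\fb$. Let $\xi$ be the sum of these maps.

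The links connect all indices. To see this, suppose first that the planes $P_1,\ldots,P_k$ do not all have the same pair of colours. Then they are connected among themselves, and $P_{k+1}$, if present, is linked to one of them because its colour occurs in at most $k-1$ planes. If they all have the same pair, then either $N=2$ or $P_{k+1}$ has a third colour.

We claim that $S\cap g\fb g^{-1}=F$ for $g=1+\varepsilon\xi$ and small $\varepsilon\neq0$, which finishes the proof. Otherwise there are a sequence $\varepsilon\to0$ and elements $x_\varepsilon$ of norm one in a fixed complement of $F$ in $S$ with
\[g^{-1}x_\varepsilon g=x_\varepsilon+\varepsilon[x_\varepsilon,\xi]+O(\varepsilon^2)\in\fb.\]
A limit point $x$ is not scalar, lies in $S\cap\fb$ and satisfies $[x,\xi]\in S+\fb$. Writing $x=\sum\gamma_i\pi_i$, we get $[x,\xi]=\sum(\gamma_i-\gamma_j)\xi_{ij}$. So $\gamma_i=\gamma_j$ for linked indices, and $x$ is scalar, a contradiction.
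\end{proof}

\section{Glueing of local decompositions}

We now show that groups and schemes give rise to the same sets of partitions.

\begin{lemma}\label{lemma:glueing}
Let a decomposition $(v_i,D_{p,i})$ of $\Sigma(G)$ and a finite set $Y$ of primes be given. Then there are a group $G'\subseteq V$, nearly isomorphic to $G$ and with the same algebra $A$, and orthogonal idempotents $e_i\in\End(G')$ with sum $1$ whose patterns with respect to $G'$ are $D_{p,i}$ for all $p\in Y\cup\{0\}$.
\end{lemma}

\begin{proof}
Grouping primitive idempotents, we find for each $p$ orthogonal idempotents $e_{p,i}\in E_p$ with sum $1$ and $D_p(e_{p,i})=D_{p,i}$. Put $e_i=e_{0,i}$, and enlarge $Y$ so that all $e_i$ lie in $E_p$ for $p\notin Y$. For $p\in Y$ choose a unit $g_p$ of $A\otimes\Q_p$ with $g_pe_{p,i}g_p^{-1}=e_i$ for all $i$. For the other primes put $g_p=1$. Define $G'$ by $G'_p=g_pG_p$. The $e_i$ preserve every $G'_p$, hence $G'$, and they have the required patterns.

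Let $N\geq1$. The unit group $E_p^\times$ is open in $A\otimes\Q_p$. By weak approximation there is $g\in A$ with $g\in g_pE_p^\times$ for all $p$ that lie in $Y$ or divide $2N$. Then $g$ is a unit of $A$, and $gG_p=G'_p$ for these primes. A multiple of $g$ by a suitable integer prime to $N$ therefore embeds $G$ in $G'$ with finite index prime to $N$.
\end{proof}

\begin{proposition}\label{proposition:scheme}
$\cP(G)=\cP(\Sigma(G))$ for every group $G$.
\end{proposition}

\begin{proof}
Given a complete decomposition of $\Sigma(G)$, apply Lemma~\ref{lemma:glueing} with a set $Y$ such that completeness is witnessed by indices in $Y\cup\{0\}$. A proper direct decomposition of $e_iG'$ would give a splitting of $v_i$ that is blocked by no $D_{p,i}$ with $p\in Y\cup\{0\}$. So the groups $e_iG'$ are indecomposable, and their ranks $|v_i|$ form a member of $\cP(G')=\cP(G)$.

Conversely, let $G=\bigoplus e_iG$ with indecomposable summands, and let $v_i$ be the content of $e_i$. The patterns $D_p(e_i)$ form a decomposition of $\Sigma(G)$. The rings attached to $e_iG$ are $e_iE_pe_i$, so $\Sigma(e_iG)=(v_i,(D_p(e_i))_p)$. A splitting of $v_i$ blocked by no $D_p(e_i)$ would give a decomposition of this scheme with two terms. By Lemma~\ref{lemma:glueing}, $e_iG$ would be nearly isomorphic to a decomposable group, contrary to Fact~\ref{fact:arnold}.
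\end{proof}

\begin{proposition}\label{proposition:group}
For every scheme $\Sigma$ there is a group $G$ with $\cP(G)=\cP(\Sigma)$.
\end{proposition}

\begin{proof}
By Remark~\ref{remark:finite} we may assume that $\Sigma=(m,(D_j)_{j\in J})$ with $J$ finite. Choose pairwise distinct primes $q_{t,i}$, for $t\in T$ and $0\leq i\leq w(t)$, and $p_j$, for $j\in J$. Let $b_{t,1},\ldots,b_{t,w(t)}$ be a basis of $\Q^{w(t)}$ with sum $b_{t,0}$, and put
\[X_t=\sum_{i=0}^{w(t)}\Z[1/q_{t,i}]\,b_{t,i},\qquad X=\bigoplus_t\Z^{m_t}\otimes X_t.\]
The largest $q_{t,i}$-divisible subgroup of $X$ spans $\Q^{m_t}\otimes b_{t,i}$. Endomorphisms preserve all these subspaces, so the quasi-endomorphism algebra of $X$ is $\prod_tM_{m_t}(\Q)$.

For each $j$, decompose $X\otimes\Q_{p_j}$ according to the pieces in $D_j$, and let $L_j$ be the direct sum of the lattices given by Lemma~\ref{lemma:lattice}. Define $G$ by $G_{p_j}=L_j$ and $G_p=X_p$ for all other primes. The projections onto the summands of $L_j$ are primitive in $E_{p_j}$, so the pattern of $G$ at $p_j$ is $D_j$. All its other patterns are trivial. Now apply Proposition~\ref{proposition:scheme} and Remark~\ref{remark:finite}.
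\end{proof}

\section{Combinatorics of colourings}

This section contains two constructions of tight colourings and one obstruction. The constructions use only light colours and graphs. On the group side this amounts to joining two groups of rank one at a prime, a device familiar from \cite{Corner} and \cite{BM}. The point is to find graphs that fit into all the given partitions at once. We say that $Q$ fits into $\lambda$ if it fits into the tuple of rows of $\lambda$.

\begin{notation}\label{notation:h}
Let $k\geq2$. Consider light colours $\sigma,\tau,\rho_1,\ldots,\rho_k$ and some further light colours $b$, called \textit{fillers}, and put
\[h=(k-1)\sigma+k\tau+\rho_1+\cdots+\rho_k+\sum b.\]
The \textit{profile} of $v\leq h$ is $(x,y,\alpha)=(v_\sigma,v_\tau,\sum_iv_{\rho_i})$. Let $\cG$ be the set of graphs that fit into $h$ and consist either of one edge $\tau b$ or of at most $k$ edges of the forms $\sigma\tau$, $\sigma\rho_i$, $\tau\rho_i$.
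\end{notation}

\begin{lemma}\label{lemma:profile}
Let $v\leq h$ have profile $(x,y,\alpha)$, and suppose that
\begin{itemize}
\item[(i)] $x=0$ and $y=1$, or
\item[(ii)] $1\leq\min(x,y)\leq\alpha$ and $\max(x,y)\leq\alpha+1$.
\end{itemize}
Then every splitting of $v$ is blocked by a graph in $\cG$.
\end{lemma}

\begin{proof}
In case (i), single edges at $\tau$ suffice. In case (ii), suppose that $v=v'+v''$ is not blocked, and denote the profiles of the summands by primes. We show that all copies of $\sigma$, $\tau$ and the $\rho_i$ lie in one summand. The edges $\tau b$ then force the fillers into the same summand, a contradiction. The argument is symmetric in $\sigma$ and $\tau$, so let $x\leq y$.

Joining $\sigma$ to any $x$ of the $\rho_i$ in $v$, we see that exactly $x'$ of these lie in $v'$. If $x<\alpha$, it follows that all $\rho_i$ lie in one summand. If $x=\alpha$, we get $x'=\alpha'$ and $x''=\alpha''$. Suppose that both are positive. Join $\tau$ to the $\rho_i$ in $v'$, join $\sigma$ to the $\rho_i$ in $v''$, and add one edge $\sigma\tau$. This graph fits into $v$ and has $\alpha+1=\min(x,y)+1\leq k$ edges. There is no room for $\sigma\tau$ in $v''$, so $y'\geq\alpha'+1$. In the same way $y''\geq\alpha''+1$, contradicting $y\leq\alpha+1$.

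Thus all $\rho_i$, and with them all copies of $\sigma$, lie in one summand. Finally, join $\tau$ to $y$ distinct colours among $\sigma$ and the $\rho_i$ in $v$. This shows that all copies of $\tau$ lie there too.
\end{proof}

\begin{proposition}\label{proposition:five}
Let $5\leq r\leq n$. Let $\cF$ consist of $(r,1^{n-r})$ and all partitions of $n$ that have fewer than $n-r$ ones and whose other parts lie between $5$ and $r$. Then $\cF$ has a tight colouring.
\end{proposition}

\begin{proof}
We write letters on the positions $1,2,\ldots$ with period $r$, and for each $\lambda\in\cF$ we divide the positions $[1,n]$ into rows. Let $h$ be the sum of the letters in one period. The parts $>1$ of $\lambda$ will occupy an initial interval $[1,N]$. Here $N>r$ unless $\lambda=(r,1^{n-r})$. Rows of weight $1$ have no splittings and need no attention. For $r\leq9$ the rows are simply consecutive intervals.

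\textbf{Case 1.} $r\leq7$. Give each residue class its own colour. If $N>r$, the first two rows together contain all colours, and both contain the colours $1,2,3$. So every edge meeting $\{1,2,3\}$ fits into every $\lambda$. A row of weight $\geq5$ contains one of these three colours, and the edges at that colour block its splittings.

\textbf{Case 2.} $r\in\{8,9\}$. Take as period the first $r$ letters of $\sigma\, b_1\,\tau\, b_2\,\sigma\, b_3\,\tau\, b_4\,b_5$. We use the graphs
\[\{sb\},\quad\{\sigma\tau\},\quad\{\sigma\tau,\sigma\tau\},\quad\{\sigma\tau,sb\},\quad\{\sigma b_i,\sigma b\},\quad\{\sigma\tau,\sigma b_i,\tau b\},\]
where $s\in\{\sigma,\tau\}$, $b$ is a filler and, in the last two, $i\in\{1,2\}$ and $b\neq b_i$. They fit into $h$. Every row of weight $\geq5$ contains $\sigma$, $\tau$ and a filler. If $N>r$, the first two rows together contain all colours, and the first contains $2\sigma+\tau+b_1+b_2$. Hence the graphs fit into these two rows.

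If $\sigma$ or $\tau$ occurs just once in a row $v$, the graphs $\{sb\}$, $\{\sigma\tau\}$ and $\{\sigma\tau,sb\}$ block all splittings of $v$. Otherwise $v$ contains some $b_i$ with $i\leq2$ and another filler $b$. A splitting not blocked by $\{\sigma\tau,\sigma\tau\}$ or by a single edge has one $\sigma$ and one $\tau$ in each summand. It is blocked by $\{\sigma b_i,\sigma b\}$ if $b_i$ and $b$ lie in the same summand, and by $\{\sigma\tau,\sigma b_i,\tau b\}$ if they do not.

\textbf{Case 3.} $r\geq10$. Put $a=\lfloor r/5\rfloor$, $k=a+1$ and $q=\min(r-1,5a+2)$. The triples $\{5i+1,5i+2,5i+3\}$ with $0\leq i<a$, and their translates by multiples of $r$, are called \textit{cells}. Their middle positions are \textit{anchors}, and positions outside the cells are \textit{loose}. Write $\sigma\tau\rho$ on the first cell of each period and $\rho\tau\sigma$ on the other cells. Write $\tau$ on the loose position $q$, write $\rho$ on the loose position $r$, and write distinct fillers on the remaining loose positions of the period. The letters $\rho$ will receive their indices in Step 4. Up to these indices, $h$ is as in Notation~\ref{notation:h}.

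\textit{Step 1: the rows.} For $j=0$ and $j\geq5$ put
\[\Pi_j=\begin{cases}
[1,j-1]\cup\{j+3\}&\text{if $j$ is the first position of a cell},\\
[1,j+1]\setminus\{j-2\}&\text{if $j$ is an anchor},\\
[1,j]&\text{otherwise}.
\end{cases}\]
This set has $j$ elements. It consists of the cells with anchor $\leq j$ and an initial segment of the loose positions. Anchors are at least $5$ apart, so an interval of length $s\geq3$ contains at most $s/3$ of them. Hence $\Pi_i\subseteq\Pi_j$ if $j\geq i+3$. Moreover, $\Pi_{i+r}\setminus\Pi_i$ is a complete set of residues modulo $r$.

Call a part \textit{short} if it lies in $[5,r-3]$ and \textit{long} if it is at least $r-2$. Arrange the short parts in non-decreasing order, and let $M$ be their sum. To a short part between the partial sums $i$ and $j$ assign $\Pi_j\setminus\Pi_i$, except that the last one receives $[1,M]\setminus\Pi_i$. Each of these sets lies in $\Pi_{i+r}\setminus\Pi_i$. The long parts, and then the ones, receive consecutive intervals starting at $M+1$. No row contains two congruent positions.

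\textit{Step 2: every short or long row satisfies {\rm(i)} or {\rm(ii)} of Lemma~\ref{lemma:profile}.} A long row omits at most two consecutive letters of a period. So it omits each of $\sigma,\tau,\rho$ at most once, and (ii) holds since $a\geq2$.

Consider a short row between $i$ and $j$, containing $c$ whole cells. If $(i,j]$ contains no anchor, the row contains a loose $\tau$. Indeed, after a translation we have $5a-3\leq i\leq r-4$ and $5a+2\leq j\leq r+1$, so $\max\Pi_i\leq r-3<q\leq\min(j,r-1)$. There are now three possibilities.
\begin{itemize}
\item The row contains no incomplete cell. Its profile is $(c,c+\varepsilon,c+\varepsilon')$ with $\varepsilon,\varepsilon'\in\{0,1\}$, and $\varepsilon=1$ if $c=0$. So (i) or (ii) holds.
\item It is the last short row and ends with the beginning $\rho$ or $\rho\tau$ of a cell. If $c\geq1$, then $x=c\leq y\leq c+2$ and $\alpha\geq c+1$, so (ii) holds. If $c=0$, then $M$ and $i=M-5$ are anchors, and the row is $\{i-2,i+2,i+3,M-1,M\}$. Its first three positions are loose and not congruent to $q$, so (i) holds.
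\item It is the last short row and ends with the beginning $\sigma$ or $\sigma\tau$ of a cell. It then contains the loose $\rho$ preceding this cell. So $x=\alpha=c+1$ and $1\leq y\leq c+2$, and (ii) holds.
\end{itemize}

\textit{Step 3: if no part equals $r$, there are $k$ disjoint triples of positions with letters $\sigma,\tau,\rho$, each lying in one row.} If $M\geq r+3$, the first $k$ cells will do.

If $M\in\{r+1,r+2\}$, there are $a$ whole cells, and the last short row also contains $\rho$ at $r$ and $\sigma$ at $r+1$. For $M=r+2$ it contains $\tau$ at $r+2$. For $M=r+1$ it contains $\tau$ at $q$, unless $i=5a-4$ and $q=5a-1$. In that case $r=5a$ and the largest short part is $5$, which is impossible since $M=5a+1$.

Let $M\leq r$. Then there is a long row. The first one omits at most the residues $M-1$ and $M$. It contains $a$ triples if it omits no $\sigma$, and $a-1$ otherwise. If $M=0$, it omits no $\sigma$, and a second long row supplies another triple. If $M\geq5$, the short rows contain the first cell. If moreover a $\sigma$ is omitted, then $M\geq8$ and they contain the second cell as well.

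\textit{Step 4: the indices.} Divide the letters $\rho$ in $[1,n]$ into classes of size $k$ and at most one smaller class, of size $k'$. If no part equals $r$, let the $k$ letters from Step 3 form one class. Regard each letter $\rho$ as an edge between its row and its class. By Fact~\ref{fact:graphs}(1) we can assign indices $1,\ldots,k$ that are distinct within each row and within each class. Permute the indices so that the smaller class receives $1,\ldots,k'$.

Now every row is $\leq h$, and the sum of the rows does not depend on $\lambda$. By Step 2 it remains to check that each graph in $\cG$ fits into $\lambda$. This is clear if a part equals $r$, because its row is $h$. Otherwise put the edge at $\rho_i$, if there is one, into the triple containing $\rho_i$, and put the edges $\sigma\tau$ into unused triples. An edge $\tau b$ fits because $b$ occurs in a short or long row, and every such row contains $\tau$.
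\end{proof}

If there are no ones, smaller parts can be allowed. We list parts in non-increasing order and write $\ell(\lambda)$ for their number.

\begin{proposition}\label{proposition:three}
Let $\cF$ be a set of partitions of $n$ without ones, each having at least two parts $\geq3$. Suppose that there is an integer $k$ with
\[\ell(\lambda)\leq k\leq\Big\lfloor\frac{\lambda_1-1}2\Big\rfloor+\Big\lfloor\frac{\lambda_2-1}2\Big\rfloor+\sum_{i\geq3}\Big\lfloor\frac{\lambda_i}2\Big\rfloor\qquad\text{for all }\lambda\in\cF.\]
Then $\cF$ has a tight colouring.
\end{proposition}

\begin{proof}
We use $k$ \textit{units}, each with its own colour $\rho_i$: two triples $\sigma+\tau+\rho_i$, and $k-2$ pairs which are alternately of the forms $\sigma+\rho_i$ and $\tau+\rho_i$. We add $f=n-2k-2$ distinct fillers, of which $\lceil f/2\rceil$ \textit{belong to} $\sigma$ and $\lfloor f/2\rfloor$ to $\tau$.

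Given $\lambda$, put the triples into the first two rows and reserve room for one pair in each other row. Reserve room for the remaining pairs in the rows $i\geq3$ as long as possible, and only then in the first two rows. The hypothesis allows this. Call a row $i\geq3$ \textit{pure} if it is to receive exactly one pair. Insert the pairs in their alternating order, row by row, beginning with the pure rows in order of non-increasing size. Then every row that is not pure contains both $\sigma$ and $\tau$.

We claim that each filler can be put into a row containing the colour it belongs to. Let $f_1\geq f_2\geq\cdots$ be the numbers of free places in the pure rows. Clearly $f_2+f_4+\cdots\leq f/2$. If $f_1\geq2$, the first row has no pair, so it has $\lambda_1-3\geq f_1-1$ free places. Thus $\sum f_i\leq f-f_1+1$ in any case, and
\[f_1+f_3+\cdots\leq\tfrac12\Big(f_1+\sum f_i\Big)\leq\tfrac12(f+1).\]
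So the pure rows can be filled, and the other rows accept any filler.

The edge from a filler to the colour it belongs to fits into every $\lambda$. So does every graph that takes at most one edge from each unit. Suppose that these graphs do not block a splitting $v=v'+v''$ of a row. Taking the edges $\sigma\rho_i$ of all units of $v$ containing $\sigma$, and likewise for $\tau$, we see that $v'$ and $v''$ are sums of units and fillers. By the filler edges, both contain a unit. So $v$ is not pure, and we may name the summands so that $v'$ contains $\sigma$ and $v''$ contains $\tau$.

Take $\tau\rho_i$ from each unit of $v'$ containing $\tau$, take $\sigma\rho_i$ from each unit of $v''$ containing $\sigma$, and take $\sigma\tau$ from a triple outside $v$. This graph fits into $v$, but neither summand has room for its last edge, a contradiction.
\end{proof}

\begin{proposition}\label{proposition:parity}
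Suppose that $\{(2^{n/2}),\lambda,\mu\}$ has a tight colouring and that $\lambda$ has a part $n-d$ with $d\geq1$. Then $\mu$ has at most $d^2+11d$ odd parts.
\end{proposition}

\begin{proof}
We may assume $n-d>2$. Let $K$ be the row of weight $n-d$ and $z$ the sum of the other rows of $\lambda$. A row of $(2^{n/2})$ is a colour of weight $2$ or a sum of two light colours, which are distinct by tightness. The rows of the second kind form a graph $\Gamma$. A multiset of pieces fitting into $(2^{n/2})$ consists of a subgraph of $\Gamma$ and single colours, and the latter are irrelevant for blocking. Hence:

\begin{itemize}
\item[($*$)] For every multiset $v\neq0,K$ of light colours there is $Q\subseteq\Gamma$, fitting into $K$ and into $\mu$, such that no $J\subseteq Q$ satisfies $v-\iota\leq\deg_J\leq v$. Here $\iota=K-\deg_Q=\deg_{\Gamma\setminus Q}-z$ on the light colours.
\end{itemize}
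(If $v\not\leq K$, take $Q=\emptyset$.)

An edge $st$ has multiplicity at most $\max(z_s,z_t)$ in $\Gamma$. Otherwise $v=s+t$ would violate ($*$), with $J=\{st\}$ if $Q$ contains this edge and $J=\emptyset$ if not. Let $Z$ be the set of light colours occurring in $z$, and $B$ the set of the other light colours. Then $B$ spans no edge, and $Z$ spans at most $\sum_{\{s,t\}}z_sz_t\leq d(d-1)/2$ edges.

Let $Z'\subseteq Z$ and $B'\subseteq B$, and suppose that the graph $\Gamma'$ of all edges between them is non-empty. We claim that there are $\emptyset\neq X\subseteq Z'$, $Y\subseteq B'$ and a set of edges between $X$ and $Y$ which fits into $\mu$ and contains all but at most $6z(X)$ of the edges of $\Gamma'$ meeting $X\cup Y$.

For $t\in B'$ of degree $\delta$ in $\Gamma'$ put $v_t=\lfloor\delta/2\rfloor$, and give each edge of $\Gamma'$ at $t$ the value $v_t/\delta$. Write $x(\cdot,\cdot)$ for the total value of the edges between two sets. For $t\in Z'$ put $v_t=\lfloor x(t,B')\rfloor+1$, and let $v$ vanish elsewhere. Then $v\neq0,K$. Take $Q$ from ($*$) and apply Fact~\ref{fact:graphs}(2) to $Q\cap\Gamma'$ with $g=v-\iota$ and $f=v$. Let $e$ and $\bar e$ count the edges of $\Gamma'$ inside and outside $Q$, respectively.

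For $t\in B'$, the number $g(t)$ is at most the total value of the edges of $Q\cap\Gamma'$ at $t$. So the inequalities of Fact~\ref{fact:graphs}(2) hold whenever the first set lies in $B'$. Hence there are $\emptyset\neq X\subseteq Z'$ and $Y\subseteq B'$ with
\[v(X)-\iota(X)>v(Y)+e(X,B'\setminus Y).\]
We may assume that each vertex of $Y$ has a neighbour in $X$. Using $v(X)\leq x(X,B')+z(X)$, $\iota(X)\geq\bar e(X,B')-z(X)$ and $v(Y)=x(Z',Y)$, we obtain
\[2z(X)>x(Z'\setminus X,Y)+(e+\bar e-x)(X,B'\setminus Y)+\bar e(X,Y).\]
All edges have value at most $1/2$. Those counted in the first term have value at least $1/3$, since their end in $Y$ has degree at least $2$. So each edge counted on the right contributes at least $1/3$, and the edges of $Q$ between $X$ and $Y$ prove the claim.

Start with $Z$ and $B$, remove $X$ and $Y$, and repeat until no edge is left. The chosen sets of edges use disjoint sets of colours, so their union fits into $\mu$. It contains all but at most $d(d-1)/2+6d$ edges of $\Gamma$. It therefore leaves at most $d^2+11d$ occurrences of light colours uncovered, and every row of odd weight contains one of them.
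\end{proof}

\section{Sets of partitions of torsion-free groups}

\begin{theorem}\label{theorem:main}
Let $\cF$ be a non-empty set of partitions of $n$.
\begin{itemize}
\item[(1)] There is a group $G$ with $\cP(G)=\cF$ if and only if $\cF=\cP(\Sigma)$ for a scheme $\Sigma$ of weight $n$ in which no pattern occurs more than $2^n$ times.
\item[(2)] $\cF$ is realizable if and only if it has a tight colouring.
\end{itemize}
In particular, both properties of $\cF$ are decidable.
\end{theorem}

\begin{proof}
(1) follows from Propositions~\ref{proposition:scheme} and~\ref{proposition:group} and Remark~\ref{remark:finite}.

(2) Suppose that $\cF\subseteq\cP(\Sigma)$. Choose a complete decomposition for each $\lambda\in\cF$ and take its terms as rows. A splitting of a row is blocked by some $D_{j,i}$. This multiset fits into every member of $\cF$ because $D_j$ does. So the colouring is tight.

Conversely, take a tight colouring with row sum $m$. For each splitting of each row of each member of $\cF$, choose a blocking multiset $Q$ that fits into all members, and extend it by single colours to a pattern of $m$. These patterns form a scheme $\Sigma$. Given $\lambda\in\cF$, each of them can be divided among the rows of $\lambda$. If $Q$ was chosen for a row of $\lambda$ itself, we put all of $Q$ into that row. The resulting decomposition is complete, so $\cF\subseteq\cP(\Sigma)$. Now apply Proposition~\ref{proposition:group}.
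\end{proof}

\begin{theorem}\label{theorem:explicit}
Let $\cF$ be a set of partitions of $n$ with $r(\cF)\geq2$ in which no part equals $2$, $3$ or $4$. The following are equivalent:
\begin{itemize}
\item[(a)] $\cF$ is realizable.
\item[(b)] Every subset of $\cF$ with at most two elements is realizable.
\item[(c)] $\cF$ satisfies \eqref{Y}.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (a) implies (b). To obtain (c) from (b), apply Yakovlev's theorem~\cite{Yak87} to a member with a part $r(\cF)$ and any member with $u(\cF)$ ones. If (c) holds, then $\cF$ is contained in the set of Proposition~\ref{proposition:five} for $r=r(\cF)$. That set is realizable by Theorem~\ref{theorem:main}.
\end{proof}

\begin{corollary}\label{corollary:final}
\leavevmode
\begin{itemize}
\item[(1)] For every $n\geq6$, one group of rank $n$ realizes all partitions of $n$ into two or more parts of size at least $3$.
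\item[(2)] Let $G$ be a group of rank $n$ that is a direct sum of indecomposable groups of rank $2$. If $G$ has an indecomposable summand of rank $n-d$, where $d\geq1$, then every member of $\cP(G)$ has at most $d^2+11d$ odd parts.
\item[(3)] If $d\geq2$, $6\mid n$ and $n>3(d^2+11d)$, then $\{(n-d,d),(2^{n/2}),(3^{n/3})\}$ satisfies \eqref{Y} but is not realizable.
\item[(4)] For even $n\geq84$, statement (1) is false with $2$ in place of $3$.
\end{itemize}
\end{corollary}

\begin{proof}
For $s\geq3$ we have $\lfloor s/2\rfloor\geq s/3$ and $\lfloor(s-1)/2\rfloor\geq(s-1)/3$. So Proposition~\ref{proposition:three} applies with $k=\lfloor n/3\rfloor=\lceil(n-2)/3\rceil$, and Theorem~\ref{theorem:main} gives (1). Part (2) follows from Theorem~\ref{theorem:main} and Proposition~\ref{proposition:parity}, and it implies (3). For (4), apply (2) with $d=2$ to the partition $(3^{28},2^{(n-84)/2})$.
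\end{proof}

\begin{remark}
In Theorem~\ref{theorem:explicit} it is not enough to exclude the part $2$. The set
\[\{(5,1^{15}),\ (3,3,1^{14}),\ (5^4),\ (4^5)\}\]
satisfies \eqref{Y}. Suppose that it has a tight colouring. Let $v$ be a row of weight $>1$ containing a light colour $t$. A multiset blocking $v=t+(v-t)$ covers all copies of $t$ in $v$ by pieces of weight $>1$. Hence $v$ is at most the sum of the rows of weight $>1$ of any member.

Let $h$ be the first row of $(5,1^{15})$. It follows that all rows of $(5^4)$ equal $h$, and then that $h-t$ is a row of $(4^5)$ for every colour $t$ in $h$. Also, the two rows of weight $3$ satisfy $v_1+v_2=h+\sigma$ for a light colour $\sigma$. No piece of weight at most $3$ repeats a light colour, so neither $v_1$ nor $v_2$ does. If $\sigma$ is missing from $v_1$, say, then $h=v_1+(v_2-\sigma)$ cannot be blocked. Otherwise $h-\sigma=(v_1-\sigma)+(v_2-\sigma)$ cannot be blocked. Both contradict tightness.
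\end{remark}

This example uses the part $3$. The proof of Proposition~\ref{proposition:five} does not extend to parts equal to $4$, and we leave the following question open.

\begin{problem}
Is \eqref{Y} sufficient for the realizability of a set of partitions in which no part equals $2$ or $3$?
\end{problem}

\end{document}
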